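\documentclass[preprint,11pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\TM}{{\mathbb T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{On finite sums of occurrences in the Thue-Morse word: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a factor $u$ of the Thue-Morse word $\TM=0110100110010110\ldots$, let $\TM|_u$ be the set of positive integers at which $u$ occurs. Bucci, Hindman, Puzynina and Zamboni proved that $\TM|_u$ is an IP-set when $u$ is a prefix of $\TM$, is infinite FS-big without being an IP-set when $u$ is a prefix of the complement of $\TM$, and is not $3$-summable otherwise. They also determined when it is $2$-summable. We give a short, self-contained proof of the whole theorem, which needs neither the Finite Sums Theorem nor an induction on factors. The main step is to divide the set $\TM|_u$ by the largest possible power of $2$. If the quotient contains a triple $x,y,x+y$, then it has elements of both parities, and this reduces $u$ to a word of length at most three.
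\end{abstract}

\begin{keyword}
Thue-Morse word, finite sums, IP-sets, binary digit sum.
\MSC[2010] 68R15, 05D10
\end{keyword}

\end{frontmatter}

\section{Introduction}

However the set $\nats$ of positive integers is colored with finitely many colors, Schur's Theorem \cite{Sch} provides a triple $x,y,x+y$ of one color. Hindman's Finite Sums Theorem \cite{H} replaces this triple by all the finite sums of an infinite sequence. Neither theorem tells us whether a particular set contains such sums. To measure how many it contains, Bucci, Hindman, Puzynina and Zamboni \cite{BHPZ} use the following scale.

By a \emph{finite sum} of a sequence $\langle x_i\rangle$ in $\nats$ we mean a number $\sum_{i\in F}x_i$, where $F$ is a finite nonempty set of indices. The sequence has \emph{uniqueness of finite sums} if different sets $F$ give different numbers. A set $A\subseteq\nats$ is
\begin{itemize}
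\item \emph{$k$-summable} if it contains every finite sum of some $k$-term sequence with uniqueness of finite sums;
\item \emph{$k^\infty$-summable} if it contains every finite sum with $\#F\leq k$ of some infinite sequence with uniqueness of finite sums;
\item \emph{infinite FS-big} if it is $k^\infty$-summable for all $k$;
\item an \emph{IP-set} if it contains every finite sum of some infinite sequence.
\end{itemize}

The sets to be measured come from the \emph{Thue-Morse word}
\[\TM=t_0t_1t_2\ldots=0110100110010110\ldots,\]
in which $t_m$ is the parity of the number $s(m)$ of $1$'s in the binary expansion of $m$ (see \cite{AS} for background). A nonempty word $u$ \emph{occurs at} $m$ if $t_m\ldots t_{m+|u|-1}=u$, and is then called a \emph{factor} of $\TM$. We write $\TM|_u$ for the set of $m\in\nats$ at which $u$ occurs, and $\overline{\TM}=1001\ldots$ for the word with letters $1-t_m$. The main theorem of \cite{BHPZ}, which is Theorem~\ref{main} below, places $\TM|_u$ on the above scale according to whether $u$ is a prefix of $\TM$, of $\overline{\TM}$, or of neither.

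The proof in \cite{BHPZ} is the only proof of the full statement known to us. Its longest part, \cite[Lemma 3.4]{BHPZ}, describes the last binary digits of the occurrences of a factor of the third kind. It is an induction on $|u|$, with a case distinction on the first letters of $u$, two separate desubstitution arguments, and several auxiliary facts about the factors of $\TM$. For prefixes of $\overline{\TM}$, the IP property is excluded by constructing a partition of $\TM|_1$ and applying the Finite Sums Theorem. The assertions about IP-sets can also be reached through topological dynamics and ultrafilters, since $\TM$ is distal (see \cite{BPZ}).

In this note we replace the induction by a single rescaling, chosen from the set $\TM|_u$ rather than from the letters of $u$. Write $\TM|_u=2^nB$ with $n$ as large as possible. Then $B$ has an odd element, and if $B$ is $2$-summable it also has an even one. A word occurring at positions of both parities must alternate, and the rest can be read off the blocks $0110$ and $1001$. We also replace the partition and the Finite Sums Theorem by one use of the pigeonhole principle.

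Several ingredients are not new. The two sequences in Section~\ref{letters} (up to shifts of binary digits), the triples $3,15,18$ and $35,47,82$, and the final computation modulo $4$ come from \cite{BHPZ}. So does the use of the identity $s(r(2^k-1))=k$, for which we give the standard argument, as in \cite{MSS}. The pigeonhole step is the usual proof that an IP-set contains a multiple of every positive integer. The remark on alternating words lies behind the familiar fact that a factor of length at least $4$ occurs at positions of only one parity (see for example \cite{CFSZ}). A reduction of general factors to short ones also appears in Spiegelhofer's study of the gaps between occurrences \cite[Section 2.4]{Sp}. Our proof does not depend on any of these references.

We end with the elementary facts to be used. Writing two binary expansions side by side gives
\begin{equation}\label{digits}
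s(2^nm+r)=s(m)+s(r)\qquad(m,n\geq0,\ 0\leq r<2^n).
\end{equation}
In particular $t_{2m}=t_m$ and $t_{2m+1}=1-t_m$, so $\TM$ and $\overline{\TM}$ are fixed by the morphism $\tau:0\mapsto01,\ 1\mapsto10$. Their prefixes of length $2^n$ are therefore $\tau^n(0)$ and $\tau^n(1)$. Moreover, if $w$ occurs at $m$ then $\tau^n(w)$ occurs at $2^nm$, whence
\begin{equation}\label{scale}
2^n\,\TM|_w\subseteq\TM|_u\qquad\text{whenever $u$ is a prefix of $\tau^n(w)$.}
\end{equation}
Here $cA=\{ca\mid a\in A\}$. Each of the four properties defined above passes from $A$ to any subset of $\nats$ containing $2^nA$.

\section{Occurrences of letters}\label{letters}

We begin with the factors of length one, which account for the first two parts of the theorem.

\begin{lemma}\label{letter}
The set $\TM|_0$ is an IP-set. The set $\TM|_1$ is infinite FS-big and is not an IP-set.
\end{lemma}

\begin{proof}
A sum of $r$ distinct numbers of the form $3\cdot4^i$ has digit sum $2r$. Hence $\TM|_0$ is an IP-set.

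Let $k$ be odd and put $x_i=3\cdot4^{k+i}+2^k-1$ for $i\geq1$. Since $x_{i+1}>2x_i$, each term exceeds the sum of the earlier ones, so finite sums are unique. For $1\leq r\leq k$ the number
\[r(2^k-1)=2^k(r-1)+(2^k-r)\]
is less than $4^k$ and has digit sum $k$, because $r-1$ and $2^k-r$ have complementary $k$-digit expansions. By \eqref{digits}, a sum of $r$ distinct terms $x_i$ has the odd digit sum $2r+k$. Thus $\TM|_1$ is $k^\infty$-summable for all odd $k$, and hence for all $k$.

Finally, let $\langle y_i\rangle_{i=1}^\infty$ be any sequence in $\nats$ and pick $2^n>y_1$. Two of the partial sums $y_1+\cdots+y_j$, $j\geq1$, agree modulo $2^n$. Their difference $z$ is a multiple of $2^n$, so $s(y_1+z)=s(y_1)+s(z)$ by \eqref{digits}. The three finite sums $y_1$, $z$ and $y_1+z$ therefore cannot all lie in $\TM|_1$.
\end{proof}

\section{Occurrences of factors}

\begin{theorem}[Bucci, Hindman, Puzynina and Zamboni \cite{BHPZ}]\label{main}
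The following hold for every factor $u$ of $\TM$.
\begin{enumerate}
\item When $u$ is a prefix of $\TM$, the set $\TM|_u$ is an IP-set.
\item When $u$ is a prefix of $\overline{\TM}$, the set $\TM|_u$ is infinite FS-big and is not an IP-set.
\item In all other cases $\TM|_u$ is not $3$-summable, and it is $2$-summable exactly when $u$ is a prefix of $\tau^n(010)$ or $\tau^n(101)$ for some $n\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
Here $u$ is a prefix of some $\tau^n(a)$, with $a=0$ in part 1 and $a=1$ in part 2. Thus $2^n\,\TM|_a\subseteq\TM|_u\subseteq\TM|_a$ by \eqref{scale}, and Lemma~\ref{letter} applies.
\end{proof}

Part 3 rests on the following lemma.

\begin{lemma}\label{key}
Suppose that $u$ is a prefix of neither $\TM$ nor $\overline{\TM}$, and that $\TM|_u$ is $2$-summable. Write $\TM|_u=2^nB$ with $B\subseteq\nats$ and $n$ as large as possible. Then $u$ is a prefix of $\tau^n(010)$ or $\tau^n(101)$, and every element of $B$ is congruent to $2$ or $3$ modulo $4$.
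\end{lemma}

\begin{proof}
The set $B$ has an odd element by the choice of $n$. It has an even element because it contains a triple $x,y,x+y$.

Let $u=u_0u_1\ldots u_{|u|-1}$, and form the word $w$ by keeping every $2^n$th letter: $w_j=u_{2^nj}$ for $0\leq 2^nj<|u|$. Then $w$ occurs at every $m\in B$, since
\[t_{m+j}=t_{2^nm+2^nj}=u_{2^nj}=w_j.\]
So $\tau^n(w)$ and $u$ both occur at $2^nm$. As $2^n|w|\geq|u|$, the word $u$ is a prefix of $\tau^n(w)$.

Since $B$ has elements of both parities, each pair $w_jw_{j+1}$ occurs at an even position, and so equals $01$ or $10$. That is, the letters of $w$ alternate. Also $|w|\geq3$, for otherwise $w$ would be a prefix of $\tau(0)$ or $\tau(1)$, and $u$ a prefix of $\TM$ or $\overline{\TM}$.

Now $\TM=\tau^2(\TM)$ is a concatenation of the blocks $0110$ and $1001$, neither of which contains $010$ or $101$. Hence $010$ and $101$ occur only at positions congruent to $2$ or $3$ modulo $4$. Applied to $w_0w_1w_2$, this gives the assertion about $B$. For odd $m\in B$ we then have $m+1\equiv0\pmod 4$, so neither $010$ nor $101$ occurs at $m+1$. Thus $|w|=3$, and $w$ is $010$ or $101$.
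\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
The word $010$ occurs at $3$, $15$ and $18=3+15$, and the word $101$ occurs at $35$, $47$ and $82=35+47$. By \eqref{scale}, $\TM|_u$ is $2$-summable whenever $u$ is a prefix of $\tau^n(010)$ or $\tau^n(101)$. Lemma~\ref{key} gives the converse.

Suppose that $\TM|_u$ is $3$-summable. Then Lemma~\ref{key} applies, and $B$ contains all finite sums of some $x,y,z$. Modulo $4$, the only solution of $p+q=r$ in $\{2,3\}$ is $3+3=2$. The triple $x,\,y,\,x+y$ therefore gives $x+y\equiv2$, while the triple $x+y,\,z,\,x+y+z$ gives $x+y\equiv3$. This contradiction completes the proof of the theorem.
\end{proof}

The proof of Lemma~\ref{key} also identifies the $2$-summable sets of part 3 exactly. This allows us to decide which of them are $2^\infty$-summable, a point not covered by Theorem~\ref{main}.

\begin{corollary}
For $u$ and $n$ as in Lemma~\ref{key}, the set $\TM|_u$ equals $2^n\,\TM|_{010}$ or $2^n\,\TM|_{101}$. It is $2^\infty$-summable in the first case and not in the second.
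\end{corollary}

\begin{proof}
With $w$ as in the proof of the lemma, $\TM|_u=2^nB\subseteq2^n\,\TM|_w\subseteq\TM|_u$ by \eqref{scale}. This proves the first assertion and reduces the second to $n=0$.

Put $x_i=4^i-1$ for $i\geq1$. This sequence has uniqueness of finite sums. The values of $s(m),s(m+1),s(m+2)$ are $2i,1,2$ for $m=x_i$, and $2i,2i+1,2$ for $m=x_i+x_j$ with $i<j$. Hence $\TM|_{010}$ is $2^\infty$-summable.

For $101$ we adapt the argument of \cite[Lemma 3.3]{BHPZ}. Let $\nu(y)$ be the exponent of $2$ in $y$. Since $s(y-1)=s(y)-1+\nu(y)$, we have $t_{y-1}\neq t_y$ exactly when $\nu(y)$ is even. Suppose that, for some infinite sequence $\langle x_i\rangle$, the word $101$ occurs at each $x_i$ and at each $x_i+x_j$ with $i\neq j$. Put $y_i=x_i+1$. Then $t_{y_i}=0$ and $t_{y_i+y_j}=1$, and both $\nu(y_i)$ and $\nu(y_i+y_j)$ are even. If $2^{\nu(y_j)}>y_1$ then \eqref{digits} would give $t_{y_1+y_j}=0$, so the numbers $\nu(y_j)$ are bounded. We may therefore pick $i\neq j$ with $y_i=2^ep$ and $y_j=2^eq$, where $p$ and $q$ are odd and congruent modulo $4$. But then $\nu(y_i+y_j)=e+1$ is odd, a contradiction.
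\end{proof}

\end{document}
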